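# On the least squares estimator in unstable and nearly unstable spatial AR models of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A unilateral autoregressive model of arbitrary order on the plane is studied. Its coefficients may depend on the sample size and may lie anywhere in the closed domain of stability. The least squares estimator is shown to be asymptotically normal, uniformly over this domain. Its rate of convergence ranges from $n$ to $n^{3/2}$ and is determined by a single coefficient. The limit laws under full matrix norming are also found. For a fixed parameter they have non-Gaussian components exactly at the unit roots where branches of the characteristic curve meet with different tangents. This gives a planar counterpart of the theorem of Chan and Wei.

*AMS 2000 subject classifications.* Primary 62M10; Secondary 62F12, 62M40.

## 1. Introduction

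Autoregressive random fields are used for field trials, images and other data observed on a grid, see [6]. The general unilateral model on the plane is

$$X_{k_1,k_2}=\sum_{l_1=0}^{p_1}\sum_{l_2=0}^{p_2}\alpha_{l_1,l_2}X_{k_1-l_1,k_2-l_2}+\varepsilon_{k_1,k_2},\qquad \alpha_{0,0}=0. \tag{1.1}$$

In the stable case the least squares estimator (LSE) is asymptotically normal [6, 24].

On the line, the boundary of stability is well understood. Chan and Wei treated the nearly unstable AR(1) model [11] and unstable models of every order [12], and van der Meer et al. [20] considered nearly unstable AR($p$) models. Each unit root contributes a functional of a Wiener process to the limit law.

On the plane, the unit root results known to us concern $p_1=p_2=1$. Bhattacharyya et al. [7, 8] studied the doubly geometric model. The model with $\alpha_{1,1}=0$ was examined by Paulauskas [22] and Baran et al. [3, 4, 5], and in a nearly unstable stationary setting by Baran and Pap [1]. The closest result to ours is [2]. It covers the model with three coefficients at fixed boundary points, apart from some faces and edges of the tetrahedron of stability. In all these cases the estimators turned out to be asymptotically normal, through computations specific to the model. Here we show that asymptotic normality holds in (1.1) for every order and every way of approaching the boundary. We also determine what remains of the non-Gaussian behaviour seen on the line.

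We use notation valid in any dimension $d\ge2$. Inequalities between vectors and expressions such as $\zeta e^{-s}$ are understood coordinatewise, and $\mathbf 1:=(1,\dots,1)$. Fix $p\in\mathbb Z^d$ with $p\ge\mathbf 1$ and put
$$\Lambda:=\{l\in\mathbb Z^d:0\le l\le p\}\setminus\{0\},\qquad m:=\#\Lambda .$$
A vector $u\in\mathbb C^\Lambda=\mathbb C^m$ is identified with the polynomial $u(z)=\sum u_lz^l$. The characteristic polynomial is $P_\alpha(z):=1-\alpha(z)$. With $\mathbb D$ the open unit disc and $\mathbb T$ the unit circle, the closed domain of stability is the compact set
$$\mathcal S:=\{\alpha\in\mathbb R^\Lambda: P_\alpha\text{ has no zero in }\mathbb D^d\}.$$

Let $H\subset\mathbb R^d$ be a bounded convex set with interior points such that $x\le y\le x'$ and $x,x'\in H$ imply $y\in H$. Put $H_n:=nH\cap\mathbb Z^d$. Rectangles, as in [2], and triangles, as in [5], are of this form. Take **any** sequence $\alpha^{(n)}\in\mathcal S$, write $P_n:=P_{\alpha^{(n)}}$, and let

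$$X_k=\sum_{l\in\Lambda}\alpha^{(n)}_lX_{k-l}+\varepsilon_k\quad(k\in H_n),\qquad X_k=0\quad(k\notin H_n). \tag{1.2}$$

The innovations are independent and may depend on $n$. They have mean $0$, variance $1$ and uniformly bounded fourth moments. With $\mathbf X_k:=(X_{k-l})_{l\in\Lambda}$, the LSE satisfies

$$\widehat\alpha_n-\alpha^{(n)}=B_n^{-1}A_n,\qquad A_n:=\sum_{k\in H_n}\varepsilon_k\mathbf X_k,\qquad B_n:=\sum_{k\in H_n}\mathbf X_k\mathbf X_k^\top .$$

We shall see that $B_n$ is invertible with probability tending to one. Set

$$\mathbb I_n:=\mathsf EB_n,\qquad \delta_n:=1-\big(\alpha^{(n)}_p\big)^2+\frac1n,\qquad \rho_n:=\Big(\frac{n^d}{\delta_n}\Big)^{1/2},\qquad \Sigma_n:=\rho_n^2\,\mathbb I_n^{-1}.$$

Here $\alpha_p$ is the *corner coefficient*, and $|\alpha_p|\le1$ on $\mathcal S$.

**Theorem 1.1.** *Let $d=2$. For every sequence $\alpha^{(n)}\in\mathcal S$ the matrices $\Sigma_n$ are bounded, and their $(p,p)$ entry is bounded away from zero. The Prokhorov distance between the law of*
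$$\rho_n\big(\widehat\alpha_n-\alpha^{(n)}\big)$$
*and $\mathcal N_m(0,\Sigma_n)$ tends to zero, and $\rho_n^2B_n^{-1}-\Sigma_n\to0$ in probability.*

*If $\alpha^{(n)}=\alpha$ is fixed, then $\Sigma_n$ converges. Hence the LSE has a normal limit with nonzero covariance matrix, at rate $n$ if $|\alpha_p|<1$ and at rate $n^{3/2}$ if $|\alpha_p|=1$.*

As the sequence is arbitrary, the normal approximation is uniform over $\mathcal S$.

The limit of $\Sigma_n$ can be singular, because some linear combinations of the coefficients are estimated faster. To see all of them, consider
$$\widetilde A_n:=\mathbb I_n^{-1/2}A_n,\qquad \widetilde B_n:=\mathbb I_n^{-1/2}B_n\mathbb I_n^{-1/2},\qquad \Xi_n:=\widetilde A_n^\top\widetilde B_n^{-1}\widetilde A_n .$$
Thus $\Xi_n$ is the Wald statistic $(\widehat\alpha_n-\alpha^{(n)})^\top B_n(\widehat\alpha_n-\alpha^{(n)})$.

Let $\Pi:=\{s\in\mathbb C^d:\operatorname{Re}s_j>0\text{ for all }j\}$. For a polynomial $\psi$ without zeros in $\Pi$ define
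$$\mathcal B(\psi):=\Big\{F=q/\psi:\ q\text{ a polynomial},\ \int_{\mathbb R^d}|F(\mathbf 1+\mathrm iy)|^2\,dy<\infty\Big\}.$$
For such an $F$, or a vector of them, and a white noise $W$ on $H$, put
$$\kappa_F(x):=\frac1{(2\pi)^{d}}\int_{\mathbb R^d}F(\mathbf 1+\mathrm iy)\,e^{(\mathbf 1+\mathrm iy)\cdot x}\,dy,\qquad Y_F(x):=\int_H\kappa_F(x-x')\,W(dx').$$
The first integral is taken in the $L^2$ sense. The symbol $\int_HY_F\,d\overline W$ denotes the double Wiener–Itô integral of $\kappa_F(x-x')$.

A *system of centres* is a finite, possibly empty, family of sequences $\zeta_n^1,\dots,\zeta_n^J\in\mathbb T^d$ with the following properties.

- $n|\zeta_n^j-\zeta_n^{j'}|\to\infty$ for $j\ne j'$.
- Each sequence is either a constant point of $\{-1,1\}^d$ or the complex conjugate of another one.
- For suitable $c_n^j>0$, the functions $c_n^jP_n(\zeta_n^je^{-s/n})$ converge locally uniformly to a nonzero polynomial $\psi_j(s)$.

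By Hurwitz's theorem $\psi_j$ has no zeros in $\Pi$. To a real centre we attach a real white noise $W_j$, and to a conjugate pair the noises $(W'\pm\mathrm iW'')/\sqrt2$. All the real noises involved are independent. We write $\mathcal I$ for a unit matrix.

**Theorem 1.2.** *Let $d=2$. Every subsequence has a further subsequence, not depending on the law of the innovations, along which there are a system of centres and a unitary matrix $U$ such that*
$$\big(U^\top\widetilde A_n,\ U^\top\widetilde B_n\overline U\big)\xrightarrow{\mathcal D}\big((Z_0,a_1,\dots,a_J),\ \operatorname{diag}(\mathcal I,b_1,\dots,b_J)\big),$$
$$a_j:=\int_HY_j\,d\overline W_j,\qquad b_j:=\int_HY_j(x)Y_j(x)^*\,dx .$$
*Here $Y_j$ is the vector of the fields $Y_F$ driven by $W_j$, with $F$ running through a basis of $\mathcal B(\psi_j)$. The number $\nu:=\sum_j\dim\mathcal B(\psi_j)$ is at most $p_1p_2$. The vector $Z_0$ is standard normal in $\mathbb R^{m-\nu}$ and independent of the noises. The $b_j$ are a.s. invertible, and, with independent $\chi^2$ term,*
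$$\Xi_n\xrightarrow{\mathcal D}\chi^2_{m-\nu}+\sum_{j=1}^Ja_j^*b_j^{-1}a_j. \tag{1.3}$$

For a fixed parameter the centres can be read off the characteristic polynomial. For $\zeta\in\mathbb T^d$ let $h_\zeta$ be the lowest order homogeneous term of $s\mapsto P_\alpha(\zeta e^{-s})$. By Hurwitz's theorem it has no zeros in $\Pi$. If $d=2$, then $s_1/s_2$ ranges over $\mathbb C\setminus(-\infty,0]$ on $\Pi$. Hence, as is known (see [9]),
$$h_\zeta=c\prod_a\ell_a^{m_a},\qquad \ell_a(s)=\lambda_as_1+(1-\lambda_a)s_2,$$
with distinct $\lambda_a\in[0,1]$. We call $\zeta$ a *crossing point* of $P_\alpha$ if at least two different forms $\ell_a$ occur.

**Theorem 1.3.** *Let $d=2$ and $\alpha\in\mathcal S$.*

*(i) If $P_\alpha$ has no crossing point, then for every sequence $\alpha^{(n)}\to\alpha$ in $\mathcal S$,*
$$\widetilde B_n\xrightarrow{\mathsf P}\mathcal I,\qquad \widetilde A_n\xrightarrow{\mathcal D}\mathcal N_m(0,\mathcal I),\qquad \Xi_n\xrightarrow{\mathcal D}\chi^2_m .$$

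*(ii) If $\alpha^{(n)}=\alpha$, then the centres in Theorem 1.2 can be taken to be exactly the crossing points $\zeta$, with $\psi=h_\zeta$ and*
$$\dim\mathcal B(h_\zeta)=\sum_{a<b}m_am_b .$$
*The convergence (1.3) holds along the whole sequence. If there is a crossing point, then $\widetilde A_n$ is not asymptotically normal.*

**Remark 1.4.** If $h_\zeta=c\,\ell_1^{m_1}\ell_2^{m_2}$, then the functions $\ell_1^{-a}\ell_2^{-b}$, $1\le a\le m_1$, $1\le b\le m_2$, form a basis of $\mathcal B(h_\zeta)$. The fields $Y_F$ are then iterated integrals of a Wiener sheet in oblique coordinates. They play the role of the integrated Wiener processes in [12].

For $p=(1,1)$, crossing points occur only at the four vertices of the tetrahedron. There (1.3) involves the Wiener sheet functionals found in [2]. The faces and edges left open in [2] fall under part (i), with rates $n$ and $n^{3/2}$, respectively. Part (i) also passes to submodels in which some coefficients are known to vanish, by restricting $A_n$ and $B_n$ to a subspace.

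For a second order example, take $p=(2,2)$, $0<a,b<1$ and
$$P_\alpha=(1-az_1-(1-a)z_2)(1-bz_1-(1-b)z_2).$$
The rate is $n$. The limit of $\Xi_n$ is $\chi^2_8$ if $a=b$, and $\chi^2_7$ plus one Wiener sheet functional if $a\neq b$.

Test inversion, as used on the line by Mikusheva [21], now gives confidence regions that need no knowledge of the unit roots.

**Corollary 1.5.** *Let $d=2$ and $0<\eta<1$. Let $q_n(\alpha)$ be the $(1-\eta)$-quantile of $\Xi_n$ under the parameter $\alpha$ and standard normal innovations. Then the coverage probability of*
$$\{\alpha\in\mathcal S:(\widehat\alpha_n-\alpha)^\top B_n(\widehat\alpha_n-\alpha)\le q_n(\alpha)\}$$
*tends to $1-\eta$, uniformly over $\mathcal S$.*

Part of the theory holds in every dimension. Let $\|f\|_0\in[0,\infty]$ be the $\ell^2$ norm of the Taylor coefficients of $f$.

**Theorem 1.6.** *Let $d\ge2$.*

*(i) For every sequence in $\mathcal S$, the sequence $\rho_n(\widehat\alpha_n-\alpha^{(n)})$ is tight.*

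*(ii) Suppose that $\alpha^{(n)}\to\alpha$, and that each $h_\zeta$, $\zeta\in\mathbb T^d$, is invariant under some nonzero real translation. Then the conclusions of Theorem 1.3(i) hold.*

*(iii) If $\alpha^{(n)}=\alpha$ and $|\alpha_p|<1$, then $n^{d/2}(\widehat\alpha_n-\alpha)\xrightarrow{\mathcal D}\mathcal N_m(0,\Sigma)$, where $\Sigma\ne0$ is given by*
$$w^\top\Sigma w=\sup_{u\in\mathbb R^m}\big(2w^\top u-\operatorname{vol}(H)\|u/P_\alpha\|_0^2\big).$$

We do not know whether Theorem 1.1 holds in full for $d\ge3$. As in [2, 5], we use zero boundary values, since a stationary solution need not exist on the boundary of $\mathcal S$. The stationary start of [1] and explosive parameters are not treated.

The theorems follow from four propositions. The first gives the order of the information.

**Proposition 1.7.** *Let $d\geq2$. There are $c,C>0$, depending only on $d,p,H$, such that for large $n$ we have $\|\Sigma_n\|\le C$ and $(\Sigma_n)_{pp}\ge c$.*

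Next, consider the vector of rational functions
$$f_n(z):=\mathbb I_n^{-1/2}\big(z^l/P_n(z)\big)_{l\in\Lambda}.$$

**Proposition 1.8.** *Let $d\ge2$. Every subsequence has a further subsequence, not depending on the law of the innovations, along which there is a system of centres with the following properties. Locally uniformly in $\Pi$,*
$$f_n(\zeta_n^je^{-s/n})\to F_j(s)\not\equiv0,$$
*and the components of $F_j$ lie in $\mathcal B(\psi_j)$. Moreover,*
$$(\widetilde A_n,\widetilde B_n)\xrightarrow{\mathcal D}(A,B):=\Big(Z+\sum_j\int_HY_{F_j}\,d\overline W_j,\ \ \Gamma+\sum_j\int_HY_{F_j}Y_{F_j}^*\,dx\Big).$$
*Here $Y_{F_j}$ is driven by $W_j$, the matrix $\Gamma:=\mathcal I-\sum_j\mathsf E\int_HY_{F_j}Y_{F_j}^*\,dx$ is positive semidefinite, and $Z\sim\mathcal N_m(0,\Gamma)$ is independent of the noises. The matrix $B$ is a.s. invertible.*

On the plane this limit splits, and its non-Gaussian directions are estimated faster than $\rho_n$. This is the main step.

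**Proposition 1.9.** *Let $d=2$. Along a further subsequence there is an orthogonal decomposition $\mathbb C^m=E_0\oplus E_1\oplus\dots\oplus E_J$, with $\dim E_0\ge m-p_1p_2$, such that for each $j\ge1$:*

*(a) the map $w\mapsto w^\top F_j$ vanishes on $E_j^\perp$ and is a bijection of $E_j$ onto $\mathcal B(\psi_j)$;*

*(b) $\Gamma w=0$ and $\rho_n\mathbb I_n^{-1/2}w\to0$ for $w\in E_j$.*

*Furthermore, if $\zeta_n\in\mathbb T^2$ and $c_nP_n(\zeta_ne^{-s/n})\to\psi$ with $\mathcal B(\psi)\ne\{0\}$, then $\zeta_n$ is within $O(1/n)$ of the set of centres.*

The last proposition rules out centres.

**Proposition 1.10.** *Let $g_n$ be entire functions on $\mathbb C^d$ without zeros in $\Pi$, converging locally uniformly to $g\not\equiv0$. Suppose that the lowest order homogeneous term $h$ of $g$ satisfies $h(s+v)=h(s)$ for some $v\in\mathbb R^d\setminus\{0\}$. If $0<t_n\to0$ and $c_ng_n(t_ns)$ converges locally uniformly to a nonzero polynomial $\psi$, then $\mathcal B(\psi)=\{0\}$.*

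Several ideas in the proofs come from elsewhere. The selection of centres is a concentration-compactness argument [19], and the passage to Gaussian innovations follows Rotar' [23]. Section 5 uses a dimension formula of Knese [18]. It also adapts the Hilbert space constructions of Geronimo and Woerdeman [15] and of [18], where the common zeros of a polynomial and its reflection appear as joint eigenvalues. The root counting in Section 6 is the classical one for hyperbolic polynomials [17, Section 8.7].

## 2. Covariance structure

Throughout, $r:=e^{-1/n}$, $n$ is large, and $d\zeta$ is the normalized Haar measure. The letters $c,C$ denote positive constants that do not depend on $n$.

For $f=\sum_{k\ge0}f_kz^k$ holomorphic in $\mathbb D^d$, with $f_k:=0$ unless $k\geq0$, put
$$T_n(f):=(f_{k-k'})_{k,k'\in H_n}.$$
The order property of $H$ gives $T_n(fg)=T_n(f)T_n(g)$. Equation (1.2) reads $T_n(P_n)X=\varepsilon$. Therefore, for real $u,v$,

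$$u^\top A_n=\varepsilon^\top T_n(u/P_n)\varepsilon,\qquad u^\top B_nv=\varepsilon^\top T_n(u/P_n)^*T_n(v/P_n)\varepsilon . \tag{2.1}$$

Let $N_n(k):=\#(H_n\cap(H_n-k))$. In terms of the Hilbert–Schmidt norm,

$$u^\top\mathbb I_n\bar u=\|T_n(u/P_n)\|_{HS}^2=\sum_kN_n(k)\,|(u/P_n)_k|^2,\qquad u\in\mathbb C^m. \tag{2.2}$$

Uniformly in $k$ we have $n^{-d}N_n(k)-\operatorname{vol}(H\cap(H-k/n))\to0$.

Let $\mathcal R$ be the class of quotients $Q/P$ of complex polynomials of multidegree at most $p$, where $P$ has no zeros in $\mathbb D^d$. For $t>0$ write
$$\|f\|_t^2:=\int_{\mathbb T^d}|f(e^{-t}\zeta)|^2\,d\zeta=\sum_k|f_k|^2e^{-2t\,\mathbf 1\cdot k}.$$

**Lemma 2.1.** *For every compact $K\subset\Pi$ and $a>0$ there is $C$ such that for all $f\in\mathcal R$, $\zeta\in\mathbb T^d$ and $t\in(0,1]$,*
$$\sup_{s\in K}|f(\zeta e^{-ts})|^2\le C\int_{[-1,1]^d}\big|f\big(\zeta e^{-t(a\mathbf 1+\mathrm iy)}\big)\big|^2\,dy. \tag{2.3}$$
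*Moreover, for any $\zeta_n\in\mathbb T^d$ there are $c_n>0$ such that $c_nP_n(\zeta_ne^{-s/n})$ converges along a subsequence to a nonzero polynomial.*

**Proof.** Put $\varphi_t(s):=(\mathbf 1-e^{-ts})/t$ and $\varphi_0(s):=s$. Both $Q(\zeta e^{-ts})$ and $P(\zeta e^{-ts})$ are polynomials of multidegree at most $p$ in $\varphi_t(s)$.

Consider the triples $(t,q,g)$, where $t\in[0,1]$, the polynomials $q,g$ have multidegree at most $p$ and unit coefficient norm, and $g\circ\varphi_t$ has no zeros in $\Pi$. By Hurwitz's theorem they form a compact set. The function $(q/g)\circ\varphi_t$ depends continuously on the triple, locally uniformly in $\Pi$. It is not identically zero, so it does not vanish identically on $a\mathbf 1+\mathrm i[-1,1]^d$.

Hence the ratio of the two sides of (2.3) is continuous on a compact set, and so it is bounded. The second statement follows from the same compactness. $\square$

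For a bounded function $g$ on $\mathbb T^d$ with Fourier coefficients $\hat g(k)$, let
$$\mathcal T_n(g):=\big(r^{-\mathbf 1\cdot(k-k')}\hat g(k-k')\big)_{k,k'\in H_n}.$$
Then $T_n(f)=\mathcal T_n(f(r\,\cdot))$. The matrix $\mathcal T_n(g)$ is a compression of multiplication by $g$, conjugated by a diagonal matrix which is bounded together with its inverse. Consequently

$$\|\mathcal T_n(g)\|\le C\|g\|_\infty,\qquad \|\mathcal T_n(g)\|_{HS}\le Cn^{d/2}\|g\|_{L^2}. \tag{2.4}$$

**Lemma 2.2.** *Uniformly in $f\in\mathcal R$,*
$$c\,n^{d/2}\|f\|_{1/n}\le\|T_n(f)\|_{HS}\le C\,n^{d/2}\|f\|_{1/n},$$
*and each row and column of $T_n(f)$ has Euclidean norm at most $C\|f\|_{1/n}$.*

**Proof.** The upper bounds hold because only coefficients $f_k$ with $\mathbf 1\cdot k\le Cn$ occur in $T_n(f)$.

Apply (2.3) with $K=\{\mathbf 1\}$ and $a=2$, and integrate over $\zeta$. This gives $\|f\|_t\le C_0\|f\|_{2t}$ for $t\le1$. Choose $c_0>0$ such that $N_n(k)\ge c_0n^d$ whenever $k\ge0$ and $\mathbf 1\cdot k\le c_0n$. For $b=2^j\le n$,
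$$C_0^{-2j}\|f\|_{1/n}^2\le\|f\|_{b/n}^2\le\sum_{\mathbf 1\cdot k\le c_0n}|f_k|^2+e^{-2(b-1)c_0}\|f\|_{1/n}^2 .$$
Fix $j$ so large that $e^{-2(b-1)c_0}\le C_0^{-2j}/2$. The lower bound follows. $\square$

In particular, $\mathbb I_n$ is positive definite.

## 3. Proof of Proposition 1.7

Write $\alpha_p$ for $\alpha_p^{(n)}$ and $N:=\mathbf 1\cdot p$. For $\zeta\in\mathbb T^d$ we can factor
$$P_n(r\lambda\zeta)=\prod_{j=1}^N(1-\bar a_j\lambda),\qquad |a_j|\le r,$$
where some $a_j$ may vanish. The coefficient of $\lambda^N$ gives $\prod|a_j|=r^N|\alpha_p|$. Hence $|\alpha_p|\le1$, and
$$\delta_n':=1-r^{2N}\alpha_p^2$$
lies between $c\delta_n$ and $C\delta_n$.

Let $u\in\mathbb C^m$ and $f=u/P_n$. The function $g(\lambda):=f(r\lambda\zeta)/\lambda$ is a polynomial of degree less than $N$ divided by $\prod(1-\bar a_j\lambda)$. So it belongs to the model space $\mathcal H^2\ominus\beta\mathcal H^2$, where $\mathcal H^2$ is the Hardy space of the disc and $\beta$ is the Blaschke product with zeros $a_j$.

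The reproducing kernel of this space at $0$ has squared norm $1-|\beta(0)|^2=\delta_n'$. The backward shift is a contraction of the space. Thus every Taylor coefficient of $g$ satisfies $|g_t|^2\le\delta_n'\|g\|_{\mathcal H^2}^2$. The coefficients of the polynomial $u(r\lambda\zeta)=\lambda g(\lambda)P_n(r\lambda\zeta)$ are at most $2^N\sup_t|g_t|$ in modulus. Evaluating it at $\lambda=1/r$ gives
$$|u(\zeta)|^2\le C\delta_n\int_{\mathbb T}|f(r\lambda\zeta)|^2\,d\lambda .$$

Let $O\subset\mathbb T^d$ be a nonempty open set invariant under all rotations $\zeta\mapsto\lambda\zeta$, $\lambda\in\mathbb T$. The $L^2(O)$ norm is a norm on our space of polynomials. Integration over $O$ therefore yields

$$|u|^2\le C_O\,\delta_n\int_O|(u/P_n)(r\zeta)|^2\,d\zeta. \tag{3.1}$$

With $O=\mathbb T^d$, (2.2) and Lemma 2.2 give $\|\Sigma_n\|\le C$.

For the lower bound let $P(z):=P_n(rz)$ and $P^*(z):=z^pP(1/z)$. The function $\phi:=P^*/P$ is holomorphic near $\overline{\mathbb D}^d$ and unimodular on $\mathbb T^d$, with $\phi(0)=-r^N\alpha_p$. Define $u\in\mathbb R^m$ by
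$$u(rz):=P^*(z)-\phi(0)P(z).$$
Then $u_p=r^{-N}\delta_n'$ and $\|u/P_n\|_{1/n}^2=\|\phi-\phi(0)\|_0^2=\delta_n'$. Hence
$$(\mathbb I_n^{-1})_{pp}\ge\frac{u_p^2}{u^\top\mathbb I_nu}\ge c\,\delta_nn^{-d}. \qquad\square$$

## 4. Proof of Proposition 1.8

For $w\in\mathbb C^m$ put $T_{n,w}:=T_n(w^\top f_n)$, and write $T_{n,a}$ when $w$ is the $a$-th unit vector. By (2.2), $\|T_{n,w}\|_{HS}=|w|$. Lemma 2.2 then gives

$$n^d\int_{\mathbb T^d}|f_n(r\zeta)|^2\,d\zeta\le C. \tag{4.1}$$

We use the boxes $\Omega_n(\zeta,L):=\{\zeta e^{-\mathrm iy/n}:y\in[-L,L]^d\}$.

**Step 1: the centres.** Let $\zeta_n\in\mathbb T^d$ be arbitrary. By (2.3) and (4.1), the functions $f_n(\zeta_ne^{-s/n})$ are locally bounded in $\Pi$. Along a subsequence their denominators, multiplied by $c_n$, converge to a nonzero polynomial $\psi$. The corresponding numerators are then locally bounded polynomials of bounded degree in $\varphi_{1/n}(s)$. So, along a further subsequence, $f_n(\zeta_ne^{-s/n})\to F(s)$, where $\psi F$ is a vector of polynomials.

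By Fatou's lemma and (4.1), $\int|F(a+\mathrm iy)|^2dy\le C$ for all real vectors $a\ge\mathbf 1$. Thus the components of $F$ lie in $\mathcal B(\psi)$. By the Paley–Wiener theorem, $\kappa_F$ vanishes outside $[0,\infty)^d$.

We now select centres, with limits $F_j\not\equiv0$, until

$$\lim_{L\to\infty}\limsup_{n\to\infty}\ \sup\Big\{|f_n(r\zeta)|:\zeta\notin\bigcup_j\Omega_n(\zeta_n^j,L)\Big\}=0. \tag{4.2}$$

If (4.2) fails for the current list, then along a subsequence there are points $\zeta_n$ with $\inf_n|f_n(r\zeta_n)|>0$ whose distance from the list, multiplied by $n$, tends to infinity. Pass to a further subsequence. If $n|\zeta_n-\bar\zeta_n|\to\infty$, add both $\zeta_n$ and $\bar\zeta_n$; this is possible because $f_n$ has real coefficients. Otherwise $\zeta_n$ is within $O(1/n)$ of a point of $\{-1,1\}^d$, and we add that point.

To see that the selection stops, consider the set $\{\zeta:|f_n(r\zeta)|>\eta\}$. It is semialgebraic of bounded complexity. So it has at most $J_0$ connected components, where $J_0$ depends only on $d$ and $p$ [10, Chapter 9]. By (2.3), for each of its points $\zeta$ the box $\Omega_n(\zeta,1)$ contributes at least $c\eta^2$ to (4.1). Only $C/\eta^2$ such boxes can be disjoint, so each component has diameter $O(1/n)$ for fixed $\eta$. For small $\eta$ the set contains a point within $O(1/n)$ of every selected centre. These points lie in different components, whence $J\le J_0$.

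The rest of the proof applies to any system of centres for which the limits $F_j$ exist and (4.2) holds. In particular, centres may be moved by $O(1/n)$.

**Step 2: traces.** Let $K_{j,w}$ be the operator on $L^2(H)$ with kernel $w^\top\kappa_{F_j}(x-x')$, and let $K_w:=\bigoplus_jK_{j,w}$. We claim that for every product $\mathrm W$ of $h\ge3$ factors, each of the form $T_{n,w}$ or $T_{n,w}^*$,

$$\operatorname{tr}\mathrm W(T_n)\to\operatorname{tr}\mathrm W(K), \tag{4.3}$$

where on the right each $T_{n,w}$ is replaced by $K_w$.

Split $w^\top f_n(r\,\cdot)$ into its restrictions to the boxes $\Omega_n(\zeta_n^j,L)$ and to the rest of the torus, and apply $\mathcal T_n$:
$$T_{n,w}=\sum_jS^j_{n,w,L}+R_{n,w,L}.$$
By (2.4), all terms have Hilbert–Schmidt norm bounded uniformly in $n$ and $L$. By (2.4) and (4.2),
$$\lim_{L}\limsup_n\|R_{n,w,L}\|=0.$$
In a product containing a factor $R$, bound that factor in operator norm and the other factors, of which there are at least two, in Hilbert–Schmidt norm. This shows that the traces of such products are negligible.

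The substitution $\zeta=\zeta_n^je^{-\mathrm iy/n}$ shows that, uniformly in $k,k'\in H_n$,

$$(S^j_{n,w,L})_{k,k'}=n^{-d}(\zeta_n^j)^{-(k-k')}\Big(w^\top\kappa_{j,L}\Big(\frac{k-k'}n\Big)+o(1)\Big). \tag{4.4}$$

Here the continuous function $\kappa_{j,L}$ is defined like $\kappa_{F_j}$, with the integral restricted to $[-L,L]^d$. The adjoint matrix has the same oscillating factor.

The trace of a product of such matrices is therefore a Riemann sum over $H_n^h$, multiplied termwise by a character. If all factors belong to the same centre, the character is trivial and the sum converges to the corresponding integral. Otherwise the sum tends to zero. To see this, approximate the integrand by step functions, sum geometric series, and use $n|\zeta_n^j-\zeta_n^{j'}|\to\infty$. Finally, $\kappa_{j,L}\to\kappa_{F_j}$ in $L^2$ on bounded sets as $L\to\infty$. This proves (4.3).

**Step 3: the matrix $\Gamma$.** By definition,

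$$w^\top\bar w'=w^\top\Gamma\bar w'+\sum_j\langle K_{j,w},K_{j,w'}\rangle_{HS},\qquad w,w'\in\mathbb C^m. \tag{4.5}$$

The matrix $\Gamma$ is real, since non-real centres come in conjugate pairs. Let $\lambda_{n,a}\in[0,|w|^2]$ be the eigenvalues of $T_{n,w}^*T_{n,w}$. By (4.3), the measures with mass $\lambda_{n,a}^2$ at $\lambda_{n,a}$ converge weakly to the analogous measure for $K_w^*K_w$. Integrating $\min(1/\lambda,R)$ and letting $R\to\infty$ gives $\|K_w\|_{HS}^2\le|w|^2$. Hence $\Gamma\ge0$.

**Step 4: Gaussian innovations.** Fix $w\in\mathbb R^m$ and a real symmetric matrix $\Theta$. By (2.1),
$$w^\top\widetilde A_n+\operatorname{tr}(\Theta\widetilde B_n)=\varepsilon^\top M_n\varepsilon,\qquad M_n:=\tfrac12(T_{n,w}+T_{n,w}^*)+\sum_{a,b}\Theta_{ab}T_{n,a}^*T_{n,b}.$$
For standard normal $\varepsilon$ this variable has mean $\operatorname{tr}\Theta$. Its cumulant of order $h\ge2$ is $2^{h-1}(h-1)!\operatorname{tr}M_n^h$.

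Define $M$ in the same way from the operators $K_w$. It acts on the real Hilbert space of those $(\phi_j)\in L^2(H)^J$ which are real at real centres and conjugate at conjugate centres. The map $\phi\mapsto\sum_j\int\phi_j\,d\overline W_j$ is an isonormal process on this space. The variable $w^\top A+\operatorname{tr}(\Theta B)$ is the sum of $\operatorname{tr}\Theta$, $w^\top Z$ and the double Wiener–Itô integral of $M$. Its cumulants are $2^{h-1}(h-1)!\operatorname{tr}M^h$, with $w^\top\Gamma w$ added for $h=2$.

All products of at least three factors are covered by (4.3). For two factors, triangularity gives $\operatorname{tr}T_{n,w}^2=0=\operatorname{tr}K_w^2$, while (4.5) gives
$$\operatorname{tr}T_{n,w}^*T_{n,w}=\operatorname{tr}K_w^*K_w+w^\top\Gamma w.$$
So all cumulants converge. The limit has a moment generating function near zero. The method of moments and the Cramér–Wold device give $(\widetilde A_n,\widetilde B_n)\xrightarrow{\mathcal D}(A,B)$.

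**Step 5: general innovations.** By Lemma 2.2 and $\|T_{n,a}\|\le1$, every row of $M_n$ has norm $O(n^{-d/2})$, and $(M_n)_{kk}=O(n^{-d})$. The diagonal part of $\varepsilon^\top M_n\varepsilon$ thus has mean $\operatorname{tr}\Theta$ and variance $O(n^{-d})$.

In the off-diagonal part, replace the innovations by standard normal variables one at a time. The form is affine in the variable being replaced. Its coefficient is independent of that variable and has $L^4$ norm $O(n^{-d/2})$. By Taylor's formula, each replacement changes the characteristic function at a fixed point by $O(n^{-3d/2})$. There are $O(n^d)$ replacements, so the limit is the same as in Step 4.

**Step 6: invertibility of $B$.** First, a nonzero $K_{j,w}$ has infinite rank. Indeed, consider the translations by $t\mathbf 1$, $t\ge0$, compressed to $L^2(H)$. By the order property of $H$ they form a strongly continuous semigroup that commutes with $K_{j,w}$ and vanishes for large $t$. On a nonzero finite-dimensional invariant subspace they would be matrix exponentials, hence invertible. So the range of $K_{j,w}$ is $\{0\}$ or infinite-dimensional.

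For real $w$ we have $w^\top Bw=w^\top\Gamma w+\|w^\top Y\|^2$, where $\|w^\top Y\|^2:=\sum_j\int_H|w^\top Y_{F_j}|^2dx$. On the unit sphere of $\ker\Gamma$ we have $\|K_w\|_{HS}=1$. By compactness, the $m$-th singular value of $K_w$ is bounded below there. Hence
$$\mathsf P(\|w^\top Y\|\le\eta)\le C\eta^m$$
uniformly on this sphere.

The sphere has an $\eta$-net of at most $C\eta^{1-m}$ points. Suppose that $B$ is singular and that the linear map $w\mapsto w^\top Y$ has norm at most $R$. Then $\|w^\top Y\|\le R\eta$ at some point of the net. This has probability at most $CR^m\eta$. Letting $\eta\to0$ and then $R\to\infty$ finishes the proof. $\square$

## 5. Proof of Proposition 1.9

Here $d=2$. We use the following result.

**Theorem (Knese [18]).** *Let $R$ be a polynomial of bidegree $(n_1,n_2)$ without zeros in $\mathbb D^2$. Suppose it has no common factor with $R^*(z):=z_1^{n_1}z_2^{n_2}\overline{R(1/\bar z)}$. Then the polynomials $Q$ of bidegree at most $(n_1-1,n_2-1)$ with $Q/R\in L^2(\mathbb T^2)$ form a space of dimension $n_1n_2-N/2$. Here $N$ is the number of common zeros of $R$ and $R^*$ on $\mathbb T^2$, counted with intersection multiplicity.*

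For a polynomial $\psi$ without zeros in $\Pi$, put
$$\psi^+(s):=\psi(\mathbf 1+s),\qquad \psi^-(s):=\overline{\psi(\mathbf 1-\bar s)}.$$

**Lemma 5.1.** *The polynomials $\psi^+$ and $\psi^-$ are coprime. The dimension of $\mathcal B(\psi)$ equals the number of their common zeros in $\{\operatorname{Re}s_1>0>\operatorname{Re}s_2\}$, counted with multiplicity.*

**Proof.** A common factor has no zeros in $\Pi-\mathbf 1$ or in $\mathbf 1-\Pi$. So it has no zeros on any complex line $\mathrm iy+\mathbb C\mathbf 1$, $y\in\mathbb R^2$, and is constant along these lines. It is therefore a polynomial in $s_1-s_2$. As $s_1-s_2$ takes every complex value on $\Pi$, the factor is constant.

Let $(n_1,n_2)$ be the bidegree of $\psi$. By Fubini's theorem, the numerator of an element of $\mathcal B(\psi)$ has bidegree at most $(n_1-1,n_2-1)$. If $n_1n_2=0$, both numbers in the statement are zero. Otherwise substitute
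$$s_j=\frac{1-z_j}{2(1+z_j)},\qquad R(z):=(1+z_1)^{n_1}(1+z_2)^{n_2}\psi^+(s).$$
Since $\psi^+$ is not divisible by $s_j+1/2$, the polynomial $R$ has bidegree $(n_1,n_2)$. It is not divisible by $1+z_j$, and $R^*$ arises from $\psi^-$ in the same way. Thus Knese's theorem applies. For a numerator $q$, put
$$Q(z):=(1+z_1)^{n_1-1}(1+z_2)^{n_2-1}q(\mathbf 1+s).$$
A change of variables shows that $q/\psi\in\mathcal B(\psi)$ if and only if $Q/R\in L^2(\mathbb T^2)$. Hence $\dim\mathcal B(\psi)=n_1n_2-N/2$.

By Bézout's theorem, $R$ and $R^*$ have $2n_1n_2$ common zeros on $\mathbb P^1\times\mathbb P^1$. As $R$ has no factor $z_j-\omega$ with $|\omega|=1$, Hurwitz's theorem shows that its zeros in $\overline{\mathbb D}^2$ lie on $\mathbb T^2$. The reflected statement holds for $R^*$. So the common zeros off $\mathbb T^2$ lie in $\{|z_1|<1<|z_2|\le\infty\}$ or in its image under $z\mapsto1/\bar z$. This reflection preserves multiplicities, so each of the two regions contains $n_1n_2-N/2$ of them. The first region is $\{\operatorname{Re}s_1>0>\operatorname{Re}s_2\}$. $\square$

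The next lemma produces, from these common zeros, regressors whose spectrum is concentrated at a single point.

**Lemma 5.2.** *Suppose $c_nP_n(\zeta_ne^{-s/n})\to\psi\not\equiv0$ with $c_n>0$, and let $\nu:=\dim\mathcal B(\psi)$. For large $n$ there is a $\nu$-dimensional space $V_n\subset\mathbb C^m$, consisting of polynomials $z_1Q(z)$ with $Q$ of bidegree at most $(p_1-1,p_2-1)$, such that for all $u\in V_n$ and $L\ge1$,*
$$\int_{\mathbb T^2\setminus\Omega_n(\zeta_n,L)}|(u/P_n)(r\zeta)|^2\,d\zeta\le C\Big(\frac1L+\frac1n\Big)\|u/P_n\|^2_{1/n}. \tag{5.1}$$
*The constant $C$ may depend on $\psi$.*

**Proof.** Let $P(z):=P_n(rz)$ and $P^*(z):=z^pP(1/z)$. Then $P$ has no zeros in $\overline{\mathbb D}^2$. In the coordinates $z=\zeta_ne^{-s/n}$ we have
$$c_nP\to\psi^+,\qquad c_n\zeta_n^{-p}P^*\to\psi^- .$$
The total multiplicity of isolated common zeros is stable under such perturbations [16, Chapter 5]. By Lemma 5.1, for large $n$ the polynomials $P$ and $P^*$ have isolated common zeros of total multiplicity $\nu$ which lie in $\{|z_1|<1<|z_2|\}$, within $C/n$ of $\zeta_n$. Let $\mathcal A$ be the direct sum, over these zeros, of the local rings of holomorphic germs modulo the ideal $(P,P^*)$. Then $\dim\mathcal A=\nu$.

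Let $\mathcal M$ be the closed span of the monomials $z_1^az_2^b$, $a\ge0$, $b\le p_2-1$, in $L^2(\mathbb T^2,|P|^{-2}d\zeta)$. Its elements extend holomorphically to $\{|z_1|<1<|z_2|\}$. The natural map $\mathcal M\to\mathcal A$ is continuous. It is onto, by Hermite interpolation with polynomials in $z_1$ and $1/z_2$. Let $\mathcal K$ be the orthogonal complement of its kernel, so that $\dim\mathcal K=\nu$.

*The elements of $\mathcal K$ are polynomials.* Let $Q\in\mathcal K$. The kernel contains $Pz_1^az_2^b$ and $P^*z_1^az_2^b$ for all $a\ge0$, $b\le-1$. Since $|P^*|=|P|$ on $\mathbb T^2$, orthogonality to these functions says that the Fourier coefficients of $Q/P$ and of $Q/P^*$ vanish at all such $(a,b)$.

The Fourier support of $Q/P$ lies in $\{a\ge0\}$, hence in $\{a\ge0,\ b\ge0\}$. So the support of $Q$ lies in $\{b\geq0\}$. On the torus $1/P^*=z^{-p}/\overline P$, so the support of $Q/P^*$ lies in $\{b\le-1\}$, hence in $\{a\le-1,\ b\le-1\}$. So the support of $Q$ lies in $\{a\le p_1-1\}$. Thus $Q$ is a polynomial of bidegree at most $(p_1-1,p_2-1)$.

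*Concentration.* Let $\chi$ be either of the functions $z_1/\zeta_{n,1}$ and $\zeta_{n,2}/z_2$. Multiplication by $\chi$ is an isometry of $\mathcal M$ that preserves the kernel. Its compression $S$ to $\mathcal K$ is therefore a contraction, and $S^t$ is the compression of multiplication by $\chi^t$. Moreover, $S$ is similar to multiplication by $\chi$ on $\mathcal A$. So its eigenvalues are within $C/n$ of $1$.

Write $S$ as an upper triangular matrix in an orthonormal basis. Its principal $2\times2$ submatrices are contractions, so for $a<b$,
$$|S_{ab}|^2\le(1-|S_{aa}|^2)(1-|S_{bb}|^2)\le Cn^{-2}.$$
Hence $\|S-\mathcal I\|\le C/n$ and $\|S^t-\mathcal I\|\le Ct/n$ for all $t\ge1$.

For a unit vector $Q\in\mathcal K$, the probability measure $d\vartheta:=|Q/P|^2d\zeta$ thus satisfies
$$\int(1-\operatorname{Re}\chi^t)\,d\vartheta\le Ct/n .$$
Average this over $1\le t\le\tau:=\lceil2\pi n/L\rceil$. Where $|\arg\chi|>L/n$, the average of $\operatorname{Re}\chi^t$ is at most $\pi/(\tau|\arg\chi|)\le1/2$. Therefore
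$$\vartheta(|\arg\chi|>L/n)\le C\tau/n\le C(1/L+1/n).$$
Using both choices of $\chi$, we obtain (5.1) for $V_n:=\{z_1Q(z/r):Q\in\mathcal K\}$. $\square$

**Proof of Proposition 1.9.** Apply Lemma 5.2 at each centre, obtaining spaces $V_n^j$. Pass to a subsequence along which the centres converge and the subspaces $\mathbb I_n^{1/2}V_n^j$ converge to subspaces $E_j$. Then $\dim E_j=\dim\mathcal B(\psi_j)$.

Let $w\in E_j$, and choose $u_n\in V_n^j$ with $w_n:=\mathbb I_n^{1/2}u_n\to w$. Then $u_n/P_n=w_n^\top f_n$. By (5.1), (2.4) and (4.1),
$$\limsup_n\|T_{n,w_n}-S^j_{n,w_n,L}\|_{HS}\le CL^{-1/2}|w|.$$
Together with (4.4) this gives $\|K_{j,w}\|_{HS}=|w|$.

Hence $w\mapsto w^\top F_j$ is injective on $E_j$. By equality of dimensions it maps $E_j$ onto $\mathcal B(\psi_j)$. Further, (4.5) and $\Gamma\ge0$ force $\Gamma w=0$ and $K_{j',w}=0$ for $j'\ne j$. Consequently

$$w^\top\bar w'=\langle K_{j,w},K_{j,w'}\rangle_{HS},\qquad w\in E_j,\ w'\in\mathbb C^m. \tag{5.2}$$

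It follows that $E_1,\dots,E_J$ are mutually orthogonal. Let $E_0$ be the orthogonal complement of their sum. If $w'\perp E_j$, choose $w\in E_j$ with $w^\top F_j=w'^\top F_j$. Then (5.2) gives $0=\|K_{j,w}\|_{HS}^2=|w|^2$, so $w'^\top F_j=0$. This proves (a).

All the $V_n^j$ lie in one space of dimension $p_1p_2$. Since the $E_j$ are orthogonal, $\sum_{j\ge1}\dim E_j\le p_1p_2$.

To finish (b), let $\zeta^j:=\lim\zeta_n^j$ and
$$O:=\big\{\zeta\in\mathbb T^2:|\zeta_1\bar\zeta_2+\zeta_1^j\bar\zeta_2^j|<1\big\}.$$
This set is nonempty, open, invariant under $\zeta\mapsto\lambda\zeta$, and at positive distance from $\zeta^j$. For $u_n$ as above, (3.1), (5.1) and (4.1) give $|u_n|^2=o(\delta_nn^{-2})$. That is, $\rho_n\mathbb I_n^{-1/2}w_n\to0$. The matrices $\rho_n\mathbb I_n^{-1/2}$ are bounded by Proposition 1.7, so (b) follows.

Finally, let $\zeta_n$ and $\psi$ be as in the last statement. Lemma 5.2 gives $u_n\in V_n$ with $|\mathbb I_n^{1/2}u_n|=1$. By Lemma 2.2 and (5.1), for a suitable fixed $L$,
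$$n^2\int_{\Omega_n(\zeta_n,L)}|f_n(r\zeta)|^2\,d\zeta\ge c .$$
So $|f_n(r\zeta)|$ is bounded below at some point of this box. By (4.2), that point is within $O(1/n)$ of a centre. $\square$

## 6. Proof of Proposition 1.10

By Hurwitz's theorem $g$ and $h$ have no zeros in $\Pi$, so $h(\mathbf 1)\ne0$. Since $h$ is a polynomial, $h(\mathbf 1+\tau v)=h(\mathbf 1)$ for all real $\tau$. Fix $R>0$, write $\theta_\tau:=\mathbf 1+\tau v$, and let $\mu:=\deg h$. Uniformly in $|\tau|\le R$,
$$g(\sigma\theta_\tau)=\sigma^\mu\big(h(\mathbf 1)+O(\sigma)\big),\qquad \sigma\to0 .$$
Hence there is $\eta>0$ with the following property. For large $n$, all $s\in\Pi$ close to $0$ and all $|\tau|\le R$, the function $\sigma\mapsto g_n(s+\sigma\theta_\tau)$ has no zeros on the circle $|\sigma|=\eta$.

It has no zeros on the imaginary axis either, because there $s+\sigma\theta_\tau\in\Pi$. So its number of zeros in the half-disc $\{|\sigma|<\eta,\ \operatorname{Re}\sigma>0\}$ does not depend on $\tau$. For $\tau=0$ this number is zero.

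Replace $(s,\sigma)$ by $(t_ns,t_n\sigma)$ and let $n\to\infty$. Hurwitz's theorem gives $\psi(s+\sigma\theta_\tau)\ne0$ for all $s\in\Pi$ and $\sigma>0$. As $R$ was arbitrary, this holds for all real $\tau$. Taking $\sigma$ small shows that $\psi$ has no zeros in $\Pi+\mathbb Rv=\Pi+\mathbb Cv$.

For $s\in\Pi$, the polynomial $\lambda\mapsto\psi(s+\lambda v)$ is thus without zeros, hence constant. An element of $\mathcal B(\psi)$ is then a square integrable polynomial on almost every line $\mathbf 1+\mathrm iy+\mathrm i\mathbb Rv$. So it vanishes. $\square$

## 7. Proofs of the main results

We begin with an observation valid in every dimension. Work along a subsequence as in Proposition 1.8. Suppose that real symmetric matrices $D_n$ converge to $D$, and that $DF_j\equiv0$ for all $j$. Then $DB=D\Gamma=D$ and $DA=DZ$. Therefore

$$D_n\widetilde B_n^{-1}\widetilde A_n\xrightarrow{\mathcal D}\mathcal N_m(0,D^2),\qquad D_n\widetilde B_n^{-1}D_n\xrightarrow{\mathsf P}D^2. \tag{7.1}$$

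**Proof of Theorem 1.1.** The bounds on $\Sigma_n$ are Proposition 1.7. Put $D_n:=\rho_n\mathbb I_n^{-1/2}$. Every subsequence has a further one along which Propositions 1.8 and 1.9 apply and $D_n\to D$. By Proposition 1.9(b), $D$ vanishes on $E_0^\perp$. Its range therefore lies in $E_0$, and part (a) gives $DF_j\equiv0$. Since
$$\rho_n(\widehat\alpha_n-\alpha^{(n)})=D_n\widetilde B_n^{-1}\widetilde A_n,\qquad \rho_n^2B_n^{-1}=D_n\widetilde B_n^{-1}D_n,\qquad \Sigma_n=D_n^2,$$
both convergence statements follow from (7.1).

Now let $\alpha$ be fixed. Write $g:=(z^l/P_\alpha)_{l\in\Lambda}=\sum_kg_kz^k$, and for $t\in(0,\infty)^2$ put
$$G(t):=\sum_ke^{-2t\cdot k}g_kg_k^\top=\int_{\mathbb T^2}(gg^*)(e^{-t}\zeta)\,d\zeta,\qquad G_n:=G(\mathbf 1/n).$$
After a rational parametrization of the torus, the entries of $G$ are integrals of semialgebraic functions with parameters $e^{-t_1},e^{-t_2}$. Such integrals are definable in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$ [13]. A bounded definable function of one real variable has a limit at infinity [14].

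The matrices $(\delta_nG_n)^{-1}$ are bounded, by (3.1). For each $t$, the matrices $G_n^{-1/2}G(t/n)G_n^{-1/2}$ are bounded, by (2.3). Both are definable functions of the real variable $n$, so both converge.

The latter matrices are the Laplace transforms, at $2t$, of the positive semidefinite measures with mass $G_n^{-1/2}g_kg_k^\top G_n^{-1/2}$ at $k/n$. These measures therefore converge vaguely. Integrate the continuous, compactly supported function $\operatorname{vol}(H\cap(H-x))$ and use (2.2). This shows that
$$L_n:=n^{-2}G_n^{-1/2}\mathbb I_nG_n^{-1/2}$$
converges. Its limit is invertible by Lemma 2.2. Hence $\Sigma_n=(\delta_nG_n)^{-1/2}L_n^{-1}(\delta_nG_n)^{-1/2}$ converges. $\square$

**Proof of Theorem 1.2.** By Proposition 1.9(a), $E_j$ is the orthogonal complement of $\{w:w^\top F_j\equiv0\}$. So conjugation of centres corresponds to conjugation of the spaces $E_j$, and $E_0$ has a real orthonormal basis. Let the columns of $U$ be this basis followed by orthonormal bases of $E_1,\dots,E_J$. Propositions 1.8 and 1.9 give the stated limit. Formula (1.3) follows by the continuous mapping theorem. $\square$

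**Proof of Theorem 1.3 and Theorem 1.6(ii).** Suppose $\alpha^{(n)}\to\alpha$, and let $\zeta_n\to\zeta$ be a centre. Apply Proposition 1.10 to $g_n(s):=P_n(\zeta_ne^{-s})$ with $t_n:=1/n$. Since $\mathcal B(\psi_j)\neq\{0\}$ at a centre, $h_\zeta$ cannot be invariant under a nonzero real translation. For $d=2$ this means that $\zeta$ is a crossing point. Under the hypothesis of Theorem 1.3(i) or Theorem 1.6(ii) we therefore have $J=0$ along every subsequence from Proposition 1.8. Both statements follow.

Now let $d=2$ and $\alpha^{(n)}=\alpha$. Write a convergent centre as $\zeta_n=\zeta e^{-\mathrm iy_n}$ with $y_n\to0$. Suppose that along a subsequence $n|y_n|\to\infty$ and $y_n/|y_n|\to y$. With $\mu:=\deg h_\zeta$,
$$g_n(s):=|y_n|^{-\mu}P_\alpha\big(\zeta_ne^{-|y_n|s}\big)\to h_\zeta(\mathrm iy+s).$$
At most one of the forms $\ell_a$ vanishes at $y$. So the lowest order term of this limit is a constant times a power of one real linear form. Proposition 1.10 with $t_n:=1/(n|y_n|)$ gives a contradiction. Thus every centre is within $O(1/n)$ of a crossing point and can be moved to it. Its polynomial then becomes a positive multiple of $h_\zeta$.

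We have
$$h_\zeta^+=c\prod_a(1+\ell_a)^{m_a},\qquad h_\zeta^-=\bar c\prod_b(1-\ell_b)^{m_b}.$$
The lines $\ell_a=-1$ and $\ell_b=1$ do not meet if $a=b$. Otherwise they meet transversally at a real point, which satisfies $s_1>0>s_2$ exactly when $\lambda_a<\lambda_b$. Lemma 5.1 gives $\dim\mathcal B(h_\zeta)=\sum_{a<b}m_am_b$.

This number is positive at a crossing point. By the last statement of Proposition 1.9, every crossing point is therefore a centre. The expression $a_j^*b_j^{-1}a_j$ does not depend on the basis of $\mathcal B(h_\zeta)$. So the limit in (1.3) is the same for all subsequences.

If $J\ge1$, choose a real $w$ with $K_w\ne0$ and put $M:=(K_w+K_w^*)/2$. Then $M\neq0$ because $\operatorname{tr}K_w^2=0$. The fourth cumulant of $w^\top A$ is $48\operatorname{tr}M^4>0$, so $A$ is not normal. $\square$

**Proof of Corollary 1.5.** Take any sequence in $\mathcal S$ and a subsequence as in Theorem 1.2. Along it, $\Xi_n$ has the same limit under the given innovations as under standard normal ones. The limit law is continuous, since $m-\nu\ge p_1+p_2>0$. By Pólya's theorem, both distribution functions converge to it uniformly. Hence $\mathsf P(\Xi_n\le q_n(\alpha^{(n)}))\to1-\eta$. As the sequence was arbitrary, the convergence is uniform over $\mathcal S$. $\square$

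**Proof of Theorem 1.6(i) and (iii).** Part (i) follows from Propositions 1.7 and 1.8.

For (iii), put $\mathcal E_n(u):=n^{-d}u^\top\mathbb I_nu$ and $\mathcal E(u):=\operatorname{vol}(H)\|u/P_\alpha\|_0^2$. By (2.2), Fatou's lemma and dominated convergence, $\mathcal E_n(u)\to\mathcal E(u)$, and $\liminf\mathcal E_n(u_n)\ge\mathcal E(u)$ whenever $u_n\to u$. By Proposition 1.7, $\mathcal E_n(u)\ge c|u|^2$. Hence
$$n^dw^\top\mathbb I_n^{-1}w=\max_u\big(2w^\top u-\mathcal E_n(u)\big)\to w^\top\Sigma w,$$
and $\Sigma\ne0$ by the same proposition. Thus $D_n:=n^{d/2}\mathbb I_n^{-1/2}\to D:=\Sigma^{1/2}$. The range of $D$ is $V:=\{u:\mathcal E(u)<\infty\}$, and $\mathcal E(Dw)=|w|^2$ for $w\in V$.

Let $w\in V$, $u:=Dw$ and $w_n:=D_n^{-1}u$. Then $|w_n|^2=\mathcal E_n(u)\to|w|^2$. Every limit point $w'$ of $(w_n)$ satisfies $Dw'=Dw$, so $w'-w\perp w$. Since $|w'|=|w|$, it follows that $w_n\to w$.

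Now $w_n^\top f_n=n^{-d/2}u/P_\alpha$, and $u/P_\alpha$ has square summable coefficients. By the Cauchy–Schwarz inequality and approximation with polynomials, $w_n^\top f_n\to0$ uniformly on $r\mathbb T^d$. So $w^\top F_j$ vanishes on $\mathbf 1+\mathrm i\mathbb R^d$, and hence identically. Thus $DF_j\equiv0$ for all $j$, and (7.1) completes the proof. $\square$
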